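\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\reg}{\mathrm{reg}}
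\newcommand{\vlam}{{\check\lambda}}
\newcommand{\valpha}{{\check\alpha}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fpgl}{\mathfrak{pgl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}

\title[Semistable $G$-bundles over a cubic curve]{On the stack of semistable $G$-bundles over a smooth, nodal or cuspidal cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
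Fr\u{a}\c{t}il\u{a} proved that, over an elliptic curve, induction from a suitable parabolic subgroup gives a small and generically Galois map onto each component of the stack of semistable $G$-bundles. We extend this to all integral curves of arithmetic genus one and to families of them. The result holds for every reductive group, degree and characteristic, apart from an explicit list of cases on the cuspidal curve in characteristic $2$, where we show that it is false. On the nodal curve we identify the map with a twisted Grothendieck--Springer map. On the cuspidal curve in characteristic $0$ we identify it with the Grothendieck--Springer map of a smaller Lie algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Atiyah's classification \cite{At}, the Jordan--H\"older factors of a semistable vector bundle on an elliptic curve all have the same rank. For a reductive group $G$ this phenomenon leads to a form of Springer theory. Ben-Zvi and Nadler \cite{BZN} showed that induction from a Borel subgroup is a small map onto the stack of semistable $G$-bundles of degree $0$. Fr\u{a}\c{t}il\u{a} \cite{F1} treated every degree $\vlam_G\in\pi_1(G)$. He attached to it a parabolic $P$, with Levi subgroup $M$, and a degree $\vlam_P$. He proved that induction from $P$ is small and generically Galois with group $W_{M,G}=N_G(M)/M$. His result was extended to positive characteristic in \cite{F2}.

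In degree $0$ the theory extends to singular cubics, and this is what ties it to classical Springer theory. On a nodal or cuspidal cubic, the bundles which are trivial on the normalization form the stack $[G/G]$ or $[\g/G]$ respectively (Friedman and Morgan \cite{FM}). The three kinds of curve are treated together, in degree $0$, by Fr\u{a}\c{t}il\u{a}, Gunningham and Li \cite{FGL}.

To our knowledge no such extension was available in the other degrees. There are three obstacles. When the adjoint degree is nonzero, no bundle is semistable on the normalization. Semistability on a singular curve is not preserved by tensor operations. Finally, a limit of parabolic reductions can break at the singular point.

We call a $G$-bundle \emph{semistable} if $\chi(\q)\le0$ for every subsheaf $\q$ of its adjoint bundle which is generically a parabolic subalgebra. On a smooth curve this is the usual notion, in the form given by Behrend \cite{Be}. In characteristic $0$ it turns out to be equivalent to semistability of the adjoint bundle, and in degree $0$ on a singular curve to triviality on the normalization.

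Write $\g=\m\oplus\bigoplus_{a\ne0}\g_a$ for the weight decomposition under the connected centre of $M$. We say that $(X,G,\vlam_G)$ is \emph{exceptional} if the curve $X$ is cuspidal, the characteristic is $2$, and one of the following holds.
\begin{itemize}
\item[(E1)] $G^{\ad}$ has a simple factor of type $B_n$ or $C_n$ on which the degree is nonzero, or of type $D_{2n+1}$ on which the degree has order $4$. Here $n\ge2$.
\item[(E2)] For some $a$ with $\dim\g_a=r^2$, the character $\det\g_a$ is divisible by $2r$ in the character group of $M$.
\end{itemize}

\begin{thm*}[Theorem~\ref{T:main}]
Let $X$ be an integral projective curve of arithmetic genus one over an algebraically closed field. If $(X,G,\vlam_G)$ is not exceptional, then
\[
p:\Bun_P^{\vlam_P,\sst}\to\Bun_G^{\vlam_G,\sst}
\]
is proper, surjective, small and generically Galois with group $W_{M,G}$. The same holds for families without exceptional fibres over any noetherian base. In the exceptional cases $\Bun_P^{\vlam_P}\to\Bun_G^{\vlam_G}$ is nowhere \'etale.
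\end{thm*}

In particular, no other definition of semistability could remove the exceptions. In degree $0$ they reduce to the familiar absence of regular semisimple elements in $\mathfrak{sp}_{2n}$ in characteristic $2$.

We also compute the singular fibres of the theory (Theorems~\ref{T:node} and~\ref{T:cusp}). For example, let $G$ be adjoint of type $E_7$ and let the degree be nonzero. On the nodal curve, $p$ is the Grothendieck--Springer map of an outer component of a group of type $E_6$. On the cuspidal curve in characteristic $0$, it is the Grothendieck--Springer map of the Lie algebra of type $F_4$. For $E_6$ one finds $D_4$ with triality, and $G_2$. The simple sheaves constructed in \cite{F1} extend to these fibres without vanishing cycles (Corollary~\ref{C:sheaves}).

\begin{rem}
Like $[G/G]$ and $[\g/G]$, our stacks on singular curves are not compactified. For $\GL_n$ they can be smaller than the slope semistable locus, and this is unavoidable. Glue $\cO(1)\oplus\cO(-1)$ across a node by exchanging the two summands. The resulting bundle has no cohomology, so it is slope semistable, but it is not an extension of line bundles of degree $0$.
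\end{rem}

The paper is organized as follows. Section~2 introduces semistability and determines when regular bundles exist. Section~3 proves the main theorem. The main new steps are a degree inequality (Lemma~\ref{L:key}) and properness (Proposition~\ref{P:proper}); the final dimension count is that of \cite{BZN,F1}. Section~4 contains the consequences and the description of the singular fibres.

\section{Preliminaries}

\subsection{Notations and conventions}\label{S:not}
The field $k$ is algebraically closed, and $X$ is an integral projective curve of arithmetic genus one over $k$. It is smooth, nodal or cuspidal, and $J=\Pic^0(X)$ is accordingly an elliptic curve, $\bG_m$ or $\bG_a$. We have $\omega_X\simeq\cO_X$ and $H^2(X,\bG_m)=0$.

The degree of a coherent sheaf on $X$ is its Euler characteristic. A bundle is \emph{acyclic} if it has no cohomology. A bundle which becomes acyclic after a twist by some $\cL\in J$ is semistable of degree $0$. If $A$ is a saturated subsheaf of a vector bundle $E$ of degree $0$, Serre duality shows that $A^\perp=(E/A)^\vee\subset E^\vee$ satisfies
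\begin{equation}\label{E:perp}
\deg A^\perp=-\deg(E/A)=\deg A.
\end{equation}

Let $G$ be connected reductive, with maximal torus and Borel subgroup $T\subset B$ and Weyl group $W$. We write $X^*(-)$ for character groups and $P(\eta)$ for the parabolic attached to a cocharacter $\eta$. Dynkin diagrams are numbered as in Bourbaki.

If $X$ is singular, a $G$-bundle on $X$ is a $G$-bundle on the normalization $\bP^1$ together with a gluing datum. In local trivializations, this datum is an element $g\in G$ at a node and an element $D\in\g$ at a cusp. Sections of associated bundles satisfy $s(\infty)=gs(0)$ and $s'(0)=Ds(0)$ respectively. The degree of the bundle is that of its pullback to $\bP^1$.

On a smooth curve the components of $\Bun_G$ are indexed by the degree \cite{Ho}. Since $\Bun_G(X)\to\Bun_G(\bP^1)$ is smooth and surjective with connected fibres, the same holds for singular $X$. Thus $\Bun_G^{\vlam_G}$ is smooth and irreducible of dimension $0$.

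A \emph{family} is a flat projective morphism $X\to S$, with $S$ noetherian, whose geometric fibres are curves as above. The group $G$ is then taken to be split over $S$. The degree is locally constant in families. Indeed, lift smooth-locally to a central extension of $G$ by a torus with simply connected derived group; there the degree is read off from line bundles.

\subsection{Semistability}
For a $G$-bundle $\F$ put $\ad(\F)=\Lie(G^{\ad})_\F$. A subsheaf of $\ad(\F)$ is \emph{parabolic} if its generic fibre is the Lie algebra defined by a parabolic reduction of $\F$ over $k(X)$. It need not be locally free.

\begin{defin}
The bundle $\F$ is \emph{semistable} if every parabolic subsheaf of $\ad(\F)$ has degree $\le0$.
\end{defin}

\begin{lemma}
Semistability is an open condition in families.
\end{lemma}
\begin{proof}
We may assume that $G$ is adjoint, so that all roots have nonzero differential. Then the normalizer of $\Lie Q$, for a parabolic $Q$, has Lie algebra $\Lie Q$ and therefore equals $Q$. So $\F/Q$ is a closed subscheme of a Grassmannian of $\ad(\F)$.

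An unstable bundle has a parabolic subsheaf of degree exactly $1$. For each standard $Q$, consider the relative Quot scheme of subsheaves of rank $\dim Q$ and degree $1$. The locus where the generic fibre does not lie in $\F/Q$ is open, being the image of an open subset of $X\times_S\mathrm{Quot}$ under a flat projection. Its complement is proper over the base. The images of these finitely many complements make up the unstable locus.
\end{proof}

\subsection{Stable vector bundles}
Part (1) below goes back to Atiyah. We recall the standard argument (compare \cite{Po}) in order to cover all our curves.

\begin{lemma}\label{L:vb}
Let $r\ge1$ and $e$ be coprime.
\begin{enumerate}
\item Each line bundle of degree $e$ is the determinant of a unique stable vector bundle of rank $r$.
\item A vector bundle $V$ of rank $r$ and degree $e$ is stable if and only if its $\PGL_r$-bundle is semistable.
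\end{enumerate}
\end{lemma}
\begin{proof}
Put $\theta(A)=r\deg A-e\rk A$. By coprimality, $V$ is stable if and only if $\theta\le0$ on all its subsheaves.

(1) For $r\ge2$ write $(r,e)=(r_1,e_1)+(r_2,e_2)$ with $r_i>0$ and $r_1e-re_1=1$. By induction choose stable bundles $V_i$ of these types whose determinants have the required product. Since $\chi(V_2^\vee\otimes V_1)=-1$, there is a nonsplit extension $0\to V_1\to V\to V_2\to0$. We have $\theta\le-1$ on nonzero subsheaves of $V_1$, $\theta\le0$ on proper subsheaves of $V_2$, and $\theta(V_2)=1$. A subsheaf of $V$ with $\theta>0$ would therefore split the extension. So $V$ is stable.

The stack of bundles with fixed determinant is smooth and irreducible of dimension $0$, as in Section~\ref{S:not}. A stable bundle has finite automorphism group in it, so it is an open point. This gives uniqueness.

(2) We may work with saturated parabolic subsheaves $\q\subset\cEnd(V)$. If $V$ is stable, the nilradical $\q^\perp$ has no sections, so $\deg\q\le0$ by \eqref{E:perp}. Conversely, let $\q$ be the stabilizer of a saturated $A\subset V$. Its subsheaves $\cHom(V,A)$ and $\cHom(V/A,V)$ both have degree $\theta(A)$. They intersect in $\q^\perp$, and their sum has finite colength in $\q$. Hence $2\theta(A)\le\deg\q+\deg\q^\perp=2\deg\q$.
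\end{proof}

In particular, if $J$ is $r$-divisible, the stable bundles of rank $r$ and degree $e$ are twists of one another.

\subsection{The minimal parabolic and its root spaces}\label{S:roots}
Let $P$ be a standard parabolic with Levi subgroup $M$. A degree $\vlam_P\in\pi_1(M)$ is \emph{admissible} if it maps to $\vlam_G$ and pairs to zero with all characters of $M/Z(G)$. We use the following combinatorial result.

\begin{lemma}[{\cite[Lemma 2.12, Proposition 4.1, Corollary 4.2]{F1}}]\label{L:P}
There is a smallest standard parabolic $P$ with an admissible degree $\vlam_P$, and this degree is unique. If a coweight $\vlam$ of $G^{\ad}$ represents the image of $\vlam_G$, the simple roots of $M$ are indexed by $I=\{i:\langle\omega_i,\vlam\rangle\notin\Z\}$. Moreover $M^{\ad}=\prod_j\PGL_{r_j}$, and $\vlam_P$ induces on the $j$th factor a degree prime to $r_j$.
\end{lemma}

We fix this $P=M\ltimes U$ and this $\vlam_P$. By uniqueness, $W_{M,G}$ fixes $\vlam_P$. We also fix a central cocharacter $z$ of $M$ with $P=P(z)$. Conjugation by $z(t)$ extends to $t=0$, where it becomes the projection $P\to M$. Every $P$-bundle therefore degenerates over $\bA^1$ to its Levi bundle.

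By admissibility, each $(\g_a)_{\F_M}$ has degree $0$ when $\F_M$ has degree $\vlam_P$. For $w\in W_{M,G}$ put $P_w=P\cap wPw^{-1}$. The stack $\Bun_{P_w}^{\vlam_P}$ is smooth of dimension $0$, and the degeneration shows that it is irreducible.

\begin{lemma}\label{L:roots}
As a representation of $\prod_j\SL_{r_j}$, each $\g_a$ has one of three types:
\begin{itemize}
\item[(I)] a line, or $\Hom(k^r,k^r)$ for two distinct factors $\SL_r$ acting by the standard representation or its dual;
\item[(II)] $\fsl_2$ or $\fpgl_2$, for a factor $\SL_2$;
\item[(III)] $k^2\otimes\Lambda^2k^4$, for factors $\SL_2$ and $\SL_4$.
\end{itemize}
A space of type \textup{(II)} or \textup{(III)} occurs if and only if \textup{(E1)} holds. Furthermore:
\begin{enumerate}
\item In type \textup{(I)}, with $\dim\g_a=r^2$, the weight $\delta_a=\frac1r\det\g_a$ is a character of $M$, and it pairs to $2$ with some coroot.
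\item In types \textup{(II)} and \textup{(III)}, $a$ pairs to $2$ or $4$ with some central cocharacter of $M$.
\item For a root $\alpha$ outside $M$, the coefficients of $\valpha$ at the nodes outside $I$ have greatest common divisor $1$ or $2$. It is $1$ unless \textup{(E1)} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat each simple factor separately. In degree $0$ we have $M=T$, and all claims are clear because coroots are primitive in the coroot lattice. In the classical types and nonzero degree, Lemma~\ref{L:P} gives the following Levi subgroups of the classical groups. The last column is read off from the block matrices.
\[
\begin{array}{l|l|l}
\text{type and degree}&\text{Levi subgroup}&\text{types of }\g_a\\\hline
A_{n-1}&\GL_r^{n/r}&\text{I}\\
B_n&\GL_1^{n-1}\times\SO_3&\text{I, II}\\
C_{2n}&\GL_2^n&\text{I, II}\\
C_{2n+1}&\GL_2^n\times\Sp_2&\text{I, II}\\
D_n,\ \text{vector}&\GL_1^{n-2}\times\SO_4&\text{I}\\
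D_{2n},\ \text{half-spin}&\GL_2^n&\text{I}\\
D_{2n+1},\ \text{order }4&\GL_2^{n-1}\times\SO_6&\text{I, III}
\end{array}
\]
For $E_6$ we have $I=\{1,3,5,6\}$, of type $A_2^2$. For $E_7$ we have $I=\{2,5,7\}$, of type $A_1^3$. The roots in $\g_a$ form one orbit under the Weyl group of $M$ \cite{ABS}. So $\g_a$ is a tensor product of standard or dual representations of some of the factors. Each factor involved contributes $\pm\frac13$, respectively $\frac12$, modulo $\Z$ to the pairing of such a root with a lift of $\vlam_P$. This pairing is an integer, so zero or two factors are involved.

(1) The action on $\g_a$ factors through $(\GL_r\times\GL_r)/\bG_m$, and $\delta_a$ is the ratio of the two determinants. It is the sum of the $r$ roots on the diagonal of $\Hom(k^r,k^r)$. These are pairwise orthogonal, except when the factor $\Sp_2$ of $C_{2n+1}$ is involved. In that case $\delta_a$ is itself a root.

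(2) Up to sign, take twice the central cocharacter of the relevant factor $\GL_1$ or $\GL_2$. It lies in the coroot lattice.

(3) All coefficients are at most $2$ in the classical types, and at most $1$ in type $A$. In the vector case of $D_n$, the first nonzero coefficient is $1$ and lies outside $I$. In the half-spin case of $D_{2n}$, a positive root either has coefficient $1$ at the half-spin node outside $I$ or lies in a subdiagram of type $A$.

For $E_6$ consider node $2$, and for $E_7$ node $1$. A positive root with coefficient $0$ there lies in $A_5$, respectively in the half-spin case of $D_6$. The coefficient exceeds $1$ only for the highest root. That root has coefficient $2$ there, and $3$ at node $4$, respectively node $3$.
\end{proof}

\subsection{Regular bundles}\label{S:reg}
Let $\F_M$ have degree $\vlam_P$, and lift its $M^{\ad}$-bundle to vector bundles $V_j$. By Lemma~\ref{L:vb}, $\F_M$ is semistable if and only if all $V_j$ are stable.

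Such bundles exist. Indeed, twisting $\F_M$ by a torsor under $\prod\SL(V_j)$ preserves its degree and replaces the $V_j$ by arbitrary bundles with the same ranks and determinants. Hence $\Bun_M^{\vlam_P,\sst}$ is dense in $\Bun_M^{\vlam_P}$.

For semistable $\F_M$, the bundle $(\g_a)_{\F_M}$ has one of the following forms, according to the type. All the bundles $V,V'$ below are stable.
\begin{itemize}
\item[(I)] $\cHom(V,V')$, with $V,V'$ of the same rank and degree, and $\det V'\otimes\det V^{-1}=\delta_a(\F_M)$.
\item[(II)] $\fsl(V)\otimes\cL$ or $\fpgl(V)\otimes\cL$, with $V$ of rank $2$ and odd degree, and $\cL\in J$.
\item[(III)] $V\otimes\Lambda^2V'$, with $V$ of rank $2$ and degree $-1$, and $V'$ of rank $4$ and degree $1$.
\end{itemize}
In (III) we normalized the degrees by twisting and, if necessary, dualizing $V'$.

\begin{lemma}\label{L:special}
Let $E$ be a bundle of the form \textup{(II)} or \textup{(III)}. If $X$ is not cuspidal, the twist of $E$ by a general element of $J$ is acyclic. If $X$ is cuspidal, $E$ is acyclic if and only if $\operatorname{char}k\ne2$.
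\end{lemma}
\begin{proof}
(II) Suppose that $\cL$ is nontrivial, hence acyclic. Then $E$ is acyclic if and only if $\cHom(V,V\otimes\cL)$ is. By Lemma~\ref{L:vb} this means that $\cL^2$ is nontrivial. It remains to consider $\cL=\cO$ on the cuspidal curve. In characteristic $2$ use semicontinuity. Otherwise $E$ is a complement to $\cO$ in $\cEnd(V)$, and $V$ is simple.

(III) On a smooth curve of genus one, tensor products of semistable bundles are semistable in every characteristic \cite[Corollary 1.1, Theorem 2.1]{Su}. So $E$, a quotient of $V\otimes V'\otimes V'$ of the same slope, is semistable. By \cite{At} it is an iterated extension of line bundles of degree $0$, which proves the claim.

Let $X$ be singular. Consider pairs $(V,V')$, not assumed stable, whose pullbacks to $\bP^1$ are $\cO\oplus\cO(-1)$ and $\cO(1)\oplus\cO^3$. Let $v_1,v_2$ and $e_1,\dots,e_4$ be bases of the fibres, with $v_1$ and $e_1$ spanning the summands of highest degree. Put $e_{ij}=e_i\wedge e_j$ and $N=\langle e_{12},e_{13},e_{14}\rangle$. The pullback of $E$ has summands of degrees $1,0,-1$, and the gluing condition gives
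\[
H^0(E)=\{x=v_1\otimes y+v_2\otimes n\ :\ y\in\Lambda^2k^4,\ n\in N,\ Dx\in v_1\otimes N\}.
\]
Here $D$ is the gluing datum at a cusp, and $D=g-1$ at a node.

At a node, glue $V$ by $c$ times the transposition of $v_1,v_2$. Glue $V'$ by the cyclic permutation $e_i\mapsto e_{i+1}$, and let $C$ be its action on $\Lambda^2k^4$. The conditions become $y=c^{-1}C^{-1}n$ and $(c^2C-C^{-1})n\in N$. Modulo $N$, the last operator sends $e_{12},e_{13},e_{14}$ to
\[
c^2e_{23},\qquad(c^2+1)e_{24},\qquad e_{34}.
\]
So some pair gives an acyclic bundle. The stack of pairs is irreducible, so some stable pair does. All stable pairs are twists of that one, and the claim follows.

At a cusp, $v_1$ and $e_1$ are cyclic vectors for the gluing matrices $A,A'$ of a general pair. Take $v_2=Av_1$ and $e_{i+1}=A'e_i$ for $i\le3$. Let $b=\operatorname{tr}A$, and let $C$ be the derivation of $\Lambda^2k^4$ induced by $A'$. The conditions become $y=-(C+b)n$ and $C(C+b)n\in N$. Modulo $N$, the last operator sends $e_{12},e_{13},e_{14}$ to
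\[
e_{23},\qquad 2e_{24}+be_{23},\qquad e_{34}+\ast\,e_{24}+\ast\,e_{23}.
\]
Its determinant is $2$. In characteristic $2$, semicontinuity shows that no pair gives an acyclic bundle. In other characteristics every pair with these cyclic vectors does. This property is preserved by twisting and holds for some stable pair, hence for all of them.
\end{proof}

\begin{defin}
A semistable $M$-bundle $\F_M$ of degree $\vlam_P$ is \emph{regular} if $(\g/\m)_{\F_M}$ is acyclic. A $P$-bundle is regular if its Levi bundle is.
\end{defin}

\begin{prop}\label{P:reg}
If $(X,G,\vlam_G)$ is not exceptional, the regular bundles form a dense open substack of $\Bun_M^{\vlam_P}$. If it is exceptional, there is a weight $a$ of $\g/\p$ such that $(\g_a)_{\F_M}$ is not acyclic for any $\F_M$ of degree $\vlam_P$.
\end{prop}
\begin{proof}
Acyclicity is open and $\Bun_M^{\vlam_P}$ is irreducible. So it suffices to decide, for each $a$, whether $(\g_a)_{\F_M}$ is acyclic for some semistable $\F_M$.

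In types (II) and (III), Lemma~\ref{L:roots}(2) lets us twist this bundle by $\cL^4$, for any $\cL\in J$, by a central twist of $\F_M$. By Lemma~\ref{L:special}, the answer is negative exactly for the cusp in characteristic $2$.

In type (I), Lemma~\ref{L:vb} shows that acyclicity means that $\delta_a(\F_M)\in J$ is nontrivial. The map $\Bun_M^{\vlam_P}\to\Bun_{M/[M,M]}$ is smooth. So it dominates a component, whose points form a torsor under $\Hom(X^*(M),J)$. Hence $\delta_a(\F_M)$ is nonconstant, unless $J=\bG_a$ and the characteristic divides $\delta_a$. By Lemma~\ref{L:roots}(1) this forces characteristic $2$ and (E2). In that case $\delta_a(\F_M)$ is the square of an element of $J$, so it is trivial.

These conditions are symmetric under $a\mapsto-a$, so we can choose $a$ in $\g/\p$.
\end{proof}

\section{Main theorem and proofs}

\begin{defin}
A proper, surjective, representable map of irreducible stacks is \emph{small} if, for every $i>0$, the locus where the fibre has dimension $\ge i$ has codimension $>2i$.
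\end{defin}

We write $\Bun_P^{\vlam_P,\sst}$ for the preimage of $\Bun_G^{\vlam_G,\sst}$ in $\Bun_P^{\vlam_P}$.

\begin{thm}\label{T:main}
Let $P$ and $\vlam_P$ be as in Lemma~\ref{L:P}.
\begin{enumerate}
\item If $(X,G,\vlam_G)$ is not exceptional, then
\[
p:\Bun_P^{\vlam_P,\sst}\to\Bun_G^{\vlam_G,\sst}
\]
is a proper, surjective and small map of nonempty stacks. The regular locus is the preimage of a dense open substack, over which $p$ is a Galois covering with group $W_{M,G}$.
\item For a family $X\to S$ without exceptional geometric fibres, $p$ is a proper map of smooth $S$-stacks. It is a $W_{M,G}$-torsor on the regular locus, and its geometric fibres over $S$ are the maps in \textup{(1)}.
\item If $(X,G,\vlam_G)$ is exceptional, then $\Bun_P^{\vlam_P}\to\Bun_G^{\vlam_G}$ is nowhere \'etale.
\end{enumerate}
\end{thm}

In the next three statements we assume that we are not in an exceptional case. The first replaces the semistability of associated bundles.

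\begin{lemma}\label{L:key}
Let $\F_P$ have degree $\vlam_P$, with induced bundles $\F_M$ and $\F_G$. Then $\F_G$ is semistable if and only if $\F_M$ is. In that case, for every parabolic subsheaf $\q\subset\ad(\F_G)$, we have
\[
\deg\q\le\deg\bar\q,
\]
where $\bar\q\subset\ad(\F_M)$ is the saturation of the image of $\q\cap\Lie(P/Z(G))_{\F_P}$.
\end{lemma}
\begin{proof}
The surjection $\Lie(P/Z(G))_{\F_P}\to\ad(\F_M)$ has a kernel of degree $0$, and preimages of parabolic subsheaves are parabolic. So $\F_M$ is semistable if $\F_G$ is.

Now assume that $\F_M$ is semistable. By the Bruhat decomposition, we can trivialize $\F_P$ over $k(X)$ so that $\q$ is generically the Lie algebra of $P(\eta)$, for a cocharacter $\eta$ of $T$. In particular $\bar\q$ is parabolic. Filter $\ad(\F_G)$ by the weights of $z$ and saturate the graded pieces of $\q$. This gives
\[
\deg\q\le\deg\bar\q+\sum_{a\ne0}\deg\q_a,
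\]
where $\q_a\subset(\g_a)_{\F_M}$ is the saturated subsheaf which is generically the sum of the $\eta$-weight spaces of weight $\ge0$. It remains to show that $\deg\q_a\le0$.

In types (II) and (III), the ambient bundle is semistable of degree $0$ by Lemma~\ref{L:special}. In type (I) it is $\cHom(V,V')$, which may be unstable on a cusp in positive characteristic. The cocharacter $\eta$ grades the generic fibres of $V$ and $V'$. Elements of $\q_a$ do not lower the weight, and elements of $\q_a^\perp\subset\cHom(V',V)$ raise it strictly. If $\deg\q_a>0$, then both sheaves have nonzero sections, by \eqref{E:perp}. These sections are isomorphisms by stability, yet their composite is nilpotent. This is a contradiction.
\end{proof}

\begin{prop}\label{P:proper}
The map $p$ is proper, over a field and in families.
\end{prop}
\begin{proof}
The reductions of degree $\vlam_P$ of a bundle $\F$ form an open subscheme of a Hilbert scheme of $\F/P$, with fixed Hilbert polynomial. So $p$ is representable, separated and of finite type.

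Let $R$ be a discrete valuation ring with fraction field $K$. We may extend $R$, so we assume that its residue field is algebraically closed. Let $\F$ be a bundle on $X_R$ which is semistable on the special fibre $X_0$. Let $\sigma:X_K\to\F/P$ be a reduction of degree $\vlam_P$. It extends outside finitely many closed points of $X_0$, and we must extend it everywhere. Let $\Theta$ be the vertical tangent bundle of $\F/P$. It is a quotient of the pullback of $\ad(\F)$, and $\deg\sigma^*\Theta=0$ on $X_K$.

\smallskip
\emph{Case 1: $X_0$ is smooth or nodal.} For $x\in G/P$ let $\p_x\subset\Lie(G^{\ad})$ be the corresponding parabolic subalgebra. Put $\ell(x,y)=\dim\p_x/(\p_x\cap\p_y)$. This function satisfies the triangle inequality. We claim that every nonconstant $f:\bP^1\to G/P$ satisfies
\begin{equation}\label{E:ell}
\ell(f(0),f(\infty))\le\deg f^*T_{G/P}-1.
\end{equation}
Write $f^*T_{G/P}=\bigoplus\cO(a_i)$, with all $a_i\ge0$. Some $a_i$ is at least $2$: factor $f$ through the normalization of its image and use the differential of the latter. Elements of $\p_{f(0)}$ give sections vanishing at $0$, and their values at $\infty$ span a space of dimension $\ell(f(0),f(\infty))$. This dimension is at most the number of positive $a_i$, which proves \eqref{E:ell}.

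The stack of stable maps is proper in arbitrary characteristic \cite{AO}. So, after extending $R$, the map $\sigma$ extends to a stable map $f:Y\to\F/P$ of genus one over $R$. The projection $\pi:Y\to X_R$ is an isomorphism outside finitely many points, at which $X_R$ has depth $2$. Hence $\pi_*\cO_Y=\cO$, and $\pi$ has connected fibres.

One component $Y'$ of $Y_0$ maps birationally to $X_0$, and $\pi$ contracts the others. Let $d\ge0$ be the total degree of $f^*\Theta$ on the contracted components. Then $f^*\Theta$ has degree $-d$ on $Y'$. The kernel $\tilde\q$ of $\ad(\F)|_{Y'}\to f^*\Theta|_{Y'}$ has degree $d$.

Suppose that $X_0$ is nodal and $Y'=\bP^1$ is its normalization. The fibre of $\pi$ over the node joins $0$ to $\infty$. Since $Y_0$ has genus one, this fibre is a tree of smooth rational curves. By stability $f$ is not constant on it. Thus \eqref{E:ell} and the triangle inequality give $\ell:=\ell(f(0),f(\infty))<d$. The gluing condition defines a parabolic subsheaf $\q$ on $X_0$, with an exact sequence
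\[
0\to\q\to\pi_*\tilde\q\to\p_{f(0)}+\p_{f(\infty)}\to0.
\]
Its degree is $d-\ell>0$, which contradicts semistability.

Hence $Y'=X_0$, and semistability gives $d=0$. The contracted components then form rational trees on which $f$ is constant. By stability there are none. So $\pi$ is an isomorphism and $f$ extends $\sigma$.

\smallskip
\emph{Case 2: $X_0$ is cuspidal.} Extend $\sigma^*\Theta$ from $X_K$ to an $R$-flat quotient $\cT$ of $\ad(\F)$. On $X_0$ its kernel is a parabolic subsheaf of degree $0$. By semistability this subsheaf is saturated, so $\cT|_{X_0}$ is torsion free.

Let $A$ be the henselian local ring of $X_R$ at a closed point, and let $\Omega$ be its punctured spectrum. The ring $A$ is Gorenstein of dimension $2$, and $\cT_A$ has depth $2$. Therefore
\begin{equation}\label{E:ext}
\operatorname{Ext}^1_A(\cT_A,A)=0,\qquad\Gamma(\Omega,\cO)=A.
\end{equation}
Trivialize $\F$ over $A$. By descent it suffices to extend $\sigma:\Omega\to G/P$ to $\operatorname{Spec}A$. We do this by lifting $\sigma$ to an affine scheme.

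Choose a split group $G'$ with adjoint group $G^{\ad}$, whose derived group is simply connected and whose centre is a torus. Let $P'$ and $M'$ correspond to $P$ and $M$. By Lemma~\ref{L:roots}(3), there is $\psi\in X^*(P')\otimes R$ such that $\langle\psi,\valpha\rangle\in R^\times$ for all roots $\alpha$ outside $M$. View $\psi$ as a linear form on $\g'$ which vanishes on the root spaces.

The orbit map $U\to\psi+\p'^\perp$ is a map of affine spaces, positively graded by a central cocharacter of $M'$. It respects the gradings, and its differential is diagonal with entries $\pm\langle\psi,\valpha\rangle$. So it is an isomorphism. This gives the usual description
\[
G'\times^{P'}(\psi+\p'^\perp)\simeq G'/M'
\]
of the twisted cotangent bundle of $G/P$ as an affine $R$-scheme.

The map $\g'\otimes A\to\cT_A$ is surjective; let $\mathcal K$ be its kernel. Over $\Omega$, the sheaf $\mathcal K$ is the bundle of parabolic subalgebras defined by $\sigma$. So $\psi$ gives a linear form $\mathcal K|_\Omega\to\cO_\Omega$. By \eqref{E:ext}, this form extends first to $\mathcal K\to A$ and then to $\xi:\g'\otimes A\to A$. The pair $(\sigma,\xi)$ lifts $\sigma$ to a map $\Omega\to G'/M'$. As the target is affine and $\Gamma(\Omega,\cO)=A$, this map extends to $\operatorname{Spec}A$.
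\end{proof}

Properness now controls the relative position of two reductions.

\begin{lemma}\label{L:pos}
Let $\sigma_1,\sigma_2$ be two reductions to $P$, of degree $\vlam_P$, of a semistable $G$-bundle. Their relative position is constant on $X$ and is given by some $w\in W_{M,G}$. The pair is therefore induced from a $P_w$-bundle of degree $\vlam_P$.
\end{lemma}
\begin{proof}
Use $z$ to degenerate the $P$-bundle defined by $\sigma_1$ to its Levi bundle $\F_M$. By Lemma~\ref{L:key}, this gives a family of semistable $G$-bundles over $\bA^1$. Over $\bG_m$, the section $\sigma_2$ gives a second reduction of this family. In a trivialization of the first $P$-bundle at $x\in X$, it reads $t\mapsto z(t)\sigma_2(x)$. By Proposition~\ref{P:proper} it extends over $t=0$.

The limit section takes values in the fixed locus
\[
(G/P)^z=\bigsqcup_wM/(M\cap wPw^{-1}).
\]
Since $X$ is connected, it lies in a single component, indexed by some $w$. The set of points attracted to this component is $PwP/P$. So the relative position is $w$ everywhere.

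The limit is thus a reduction of $\F_M$, on all of $X$, to the parabolic $Q=M\cap wPw^{-1}$. Apply Lemma~\ref{L:key} to the subbundle $\q$ defined by $\sigma_2$, which has degree $0$. Then $\bar\q$ is the subbundle defined by the $Q$-reduction, and $\deg\bar\q\ge0$.

The $Q$-reduction consists of flags of subbundles in the stable bundles $V_j$. The degree of $\bar\q$ is a positive combination of the numbers $\rk V_j\deg A-\deg V_j\rk A<0$, where $A$ runs over the nontrivial members of the flags. Hence the flags are trivial and $M\subset wPw^{-1}$. The set of roots of $M$ is symmetric, so $M=wMw^{-1}$.

The last claim follows because $X$ is reduced and $PwP/P=P/P_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The map $\Bun_P\to\Bun_G$ is \'etale at $\F_P$ if and only if $(\g/\p)_{\F_P}$ is acyclic. This bundle is filtered with graded pieces $(\g_a)_{\F_M}$ of degree $0$, so it is acyclic if and only if all these pieces are. Proposition~\ref{P:reg} now gives (3).

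We turn to (1). By Proposition~\ref{P:reg} and Lemma~\ref{L:key}, the regular locus is a nonempty open substack of $\mathcal Y=\Bun_P^{\vlam_P,\sst}$, on which $p$ is \'etale. As $p$ is proper and its target is irreducible, $p$ is surjective.

By Lemma~\ref{L:pos}, the Levi bundles of two reductions of the same bundle are conjugate under $W_{M,G}$. So the regular locus is the preimage of an open substack $\Bun_G^{\vlam_G,\reg}$, over which $p$ is finite \'etale.

The unipotent radical of $P_w$ is filtered by vector groups which are sums of spaces $\g_a$. For a regular $M$-bundle the associated bundles are acyclic. Hence
\[
\Bun_M^{\vlam_P,\reg}\xrightarrow{\ \sim\ }\Bun_{P_w}^{\vlam_P,\reg}\qquad\text{for all }w\in W_{M,G}.
\]
For $w=1$, this identifies the fibre of $p$ over a regular $\F$ with the set of sections of $\F/M$ of degree $\vlam_P$. The group $W_{M,G}$ acts freely on this set, since it fixes $\vlam_P$ and acts freely on $G/M$. Any two points of the fibre come from a $P_w$-bundle, hence from an $M$-bundle, so they differ by $w$. Thus $p$ is a $W_{M,G}$-torsor on the regular locus.

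By Lemma~\ref{L:pos}, the stack $\mathcal Y\times_{\Bun_G}\mathcal Y$ is covered by the images of finitely many monomorphisms from open substacks of the $\Bun_{P_w}^{\vlam_P}$. Each of these stacks is irreducible of dimension $0$ and has a dense regular locus. So the nonregular part of $\mathcal Y\times_{\Bun_G}\mathcal Y$ has negative dimension. If the fibres of $p$ have dimension $\ge i>0$ over a locus $\mathcal Z$, then $\mathcal Z$ is nonregular, and therefore $\dim\mathcal Z+2i<0$. This proves smallness.

For (2), properness is Proposition~\ref{P:proper}. The stacks are smooth over $S$ because coherent $H^2$ vanishes on curves. The \'etaleness of $p$ on the regular locus and the isomorphism $\Bun_M^{\vlam_P,\reg}\simeq\Bun_P^{\vlam_P,\reg}$ hold over $S$, by cohomology and base change. Finally, a finite \'etale map with a group action is a torsor if its geometric fibres are.
\end{proof}

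\section{Complements}

\subsection{Two consequences}

\begin{cor}
Unless $X$ is a cuspidal curve in positive characteristic, $\F$ is semistable if and only if $\ad(\F)$ is a semistable vector bundle. For singular $X$ in any characteristic, a bundle of degree $0$ is semistable if and only if it is trivial on $\bP^1$.
\end{cor}
\begin{proof}
Both conditions clearly imply semistability. Conversely, reduce $\F$ to $P$ by Theorem~\ref{T:main}. Then $\ad(\F)$ is filtered by trivial bundles, the $\fpgl(V_j)$, and bundles of types (I)--(III). All of these are acyclic after a general twist, by Lemmas~\ref{L:vb} and~\ref{L:special}.

In degree $0$ we may assume that $G$ is adjoint, and then the case is not exceptional. So $\F$ reduces to a $B$-bundle of degree $0$, and such a bundle is trivial on $\bP^1$.
\end{proof}

\begin{cor}\label{C:sheaves}
Let $X\to S$ be a family without exceptional fibres over a smooth connected $k$-variety, and let $\ell$ be a prime invertible in $k$. Then
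\[
Rp_*\overline{\mathbb Q}_\ell\simeq\bigoplus_{\rho\in\operatorname{Irr}W_{M,G}}\rho\otimes\mathcal S_\rho,
\]
where the $\mathcal S_\rho$ are universally locally acyclic over $S$. On each geometric fibre they restrict to pairwise nonisomorphic simple perverse sheaves of full support.
\end{cor}
\begin{proof}
The map $p$ is small, since it is small on each fibre. So the direct image is, up to shift, the intermediate extension of its restriction to the regular locus. This gives the decomposition. It is universally locally acyclic because $p$ is proper and its source is smooth over $S$; the same then holds for its summands. By proper base change and Theorem~\ref{T:main}(1), the restriction of $\mathcal S_\rho$ to a fibre is again an intermediate extension. The local systems involved are irreducible and distinct because the Galois covering is connected.
\end{proof}

\subsection{The nodal curve}
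Let $v\mapsto\mu+wv$ be the element of the extended affine Weyl group which has class $\vlam_G$ and preserves the fundamental alcove. For a root $\alpha$ put $s_\alpha(i)=\langle\alpha,w^i\mu\rangle$. If $b$ is the barycentre of the alcove of $G^{\ad}$, then
\[
\sum_{i=m}^{n-1}s_\alpha(i)=\langle\alpha,w^mb\rangle-\langle\alpha,w^nb\rangle\in\{-1,0,1\}.
\]
So the nonzero terms of the periodic sequence $s_\alpha$ alternate between $1$ and $-1$.

Let $L$ be the Levi subgroup whose roots are those with $s_\alpha=0$. A lift $\dot w$ of $w$ normalizes $L$ and preserves its positive roots. For $g\in L\dot w$, let $\F_g$ be the bundle $\cO(\mu)$ on $\bP^1$ glued by $g$.

\begin{thm}\label{T:node}
Let $X$ be nodal, in any characteristic. Then $g\mapsto\F_g$ induces an isomorphism
\[
\iota:[L\dot w/L]\xrightarrow{\ \sim\ }\Bun_G^{\vlam_G,\sst}.
\]
It identifies $p$ with $[B_L\dot w/B_L]\to[L\dot w/L]$, for a $\dot w$-stable Borel subgroup $B_L\subset L$.
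\end{thm}

The latter map is studied in \cite{L1}. The induction in Step 2 below is modelled on the one used for Lusztig's $G$-stable pieces \cite{L2}.

\begin{proof}
\emph{Step 1: $\iota$ is \'etale.} Write $\g=\fl\oplus\n$, and let $\n_s\subset\n$ be the sum of the root spaces with $s_\alpha=s$. The element $g$ permutes the $\n_s$ by shifting $s$. A section of $\n_{\F_g}$ therefore consists of sections of the bundles $\n_s\otimes\cO(s(0))$ on $\bP^1$, glued in cycles. Those of degree $-1$ vanish, and the vanishing propagates through those of degree $0$. By alternation, those of degree $1$ then vanish at both $0$ and $\infty$, so they are zero. Thus $\n_{\F_g}$, which has degree $0$, is acyclic.

The same applies to $G^{\ad}$. As $\fl_{\F_g}$ is trivial on $\bP^1$, the bundle $\F_g$ is semistable. The stack $[L\dot w/L]$ is open in the stack of torsors under the group scheme obtained by gluing $L\times\bP^1$ by $\dot w$, and $\iota$ is an extension of structure group. So $\iota$ is representable and \'etale.

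\emph{Step 2: $\iota$ is an open immersion.} An isomorphism $\F_g\to\F_{g'}$ is an automorphism $u$ of $\cO(\mu)$ with $u(\infty)g=g'u(0)$. The elements $u(0)$ and $u(\infty)$ lie in $P(\mu)$, have the same image in its Levi quotient, and determine $u$.

Write $P(\mu_0,\mu_1,\dots)$ for the parabolic whose roots $\alpha$ are those for which $(\langle\alpha,\mu_i\rangle)_i$ is lexicographically $\ge0$. If $u(0)\in P(\mu,\dots,w^n\mu)$, then
\[
u(\infty)\in P(\mu)\cap P(w\mu,\dots,w^{n+1}\mu)\subset P(\mu,\dots,w^{n+1}\mu).
\]
The last group contains the unipotent radical of $P(\mu)$, so it contains $u(0)$ as well. Hence $u(0)\in P(\mu,w\mu,\dots)$. Exchanging $0$ and $\infty$ gives $u(\infty)\in P(\mu,w^{-1}\mu,\dots)$, and so $u(0)\in P(w^{-1}\mu,w^{-2}\mu,\dots)$. By alternation, the two parabolics containing $u(0)$ are opposite and meet in $L$. So $u$ is a constant element of $L$. Thus $\iota$ is \'etale and fully faithful on $k$-points.

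\emph{Step 3: $\iota$ is surjective.} Let $Z$ be the largest subtorus of $T^w$. No root of $L$ is trivial on $Z$. So for general $g\in T\dot w$, the operator $\operatorname{Ad}g-1$ is invertible on $\fl/\Lie T$, and $[T\dot w/T]\to[L\dot w/L]$ is \'etale at $g$. We can therefore choose such a $g$ with $\F_g$ regular. The reduced identity component of $\Aut(\F_g)$ is then $Z$.

This identity component is also the connected centre of $M$, acting through a regular $M$-reduction of $\F_g$. Indeed, there are finitely many such reductions, and their $M^{\ad}$-bundles have finite automorphism groups. After conjugating $(P,M,z)$, we may thus assume that $M$ is the centralizer of $Z$ and that this reduction is the one given by $\mu$ and $g\in M$. Then $B_L=P\cap L$ is a $\dot w$-stable Borel subgroup of $L$.

By Lemma~\ref{L:vb}, any other semistable $M$-bundle of degree $\vlam_P$ has the same $M^{\ad}$-bundle. So it differs from $\F_g$ by a $Z(M)$-torsor of degree $0$, which is trivial on $\bP^1$. It is therefore of the form $\F_{tg}$ with $t\in Z(M)$. By Theorem~\ref{T:main}, every semistable $G$-bundle degenerates to one of these. Since the image of $\iota$ is open, $\iota$ is surjective.

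\emph{Step 4: the map $p$.} The map $[B_L\dot w/B_L]\to\Bun_P^{\vlam_P,\sst}$ is \'etale, because $(\n\cap\p)_{\F_g}$ is a subbundle of degree $0$ of an acyclic bundle. Both stacks are proper over $\Bun_G^{\vlam_G,\sst}$. The map is injective on fibres, since $L/B_L\to G/P$ is injective. So it is an open and closed immersion into an irreducible stack, hence an isomorphism.
\end{proof}

\subsection{The cuspidal curve}
Let $X$ be cuspidal and $\operatorname{char}k=0$. The $Z(M)$-torsors of degree $0$ form the vector group $\fz=\Lie Z(M)$. By Lemma~\ref{L:vb}, this group acts transitively on the semistable $M$-bundles of degree $\vlam_P$. It acts simply transitively on the $M/[M,M]$-bundles of the corresponding degree. So the former are classified by the latter.

Fix a smooth point $x_0$. Let $\F_0$ be the semistable $M$-bundle with $\psi(\F_0)\simeq\cO(\langle\psi,\vlam_P\rangle x_0)$ for all $\psi\in X^*(M)$. Its isomorphism class is fixed by $W_{M,G}$. Let $\F$ be the induced $G$-bundle and put $H=\Aut(\F)$. An element $x\in\h$ defines an $H$-bundle on $X$ which is trivial on $\bP^1$. We write $\F^x$ for the twist of $\F$ by this bundle.

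\begin{thm}\label{T:cusp}
The group $H$ is reductive, possibly disconnected. It has maximal torus $Z(M)^\circ$, and its roots are the weights $a$ of type \textup{(I)}. The map $x\mapsto\F^x$ induces an isomorphism
\[
\iota:[\h/H]\xrightarrow{\ \sim\ }\Bun_G^{\vlam_G,\sst}.
\]
It identifies $p$ with $[\fb_H/B_H]\to[\h/H]$. Here $B_H\subset H$ is the attracting subgroup of $z$, whose identity component is a Borel subgroup.
\end{thm}
\begin{proof}
In type (I) the line bundle $\delta_a(\F_0)$ is trivial, so $(\g_a)_{\F_0}\simeq\cO\oplus\fsl(V)$. We also have $\m_{\F_0}=(\fz\otimes\cO)\oplus\bigoplus\fsl(V_j)$. Since $J$ is torsion free, all twists of these bundles $\fsl(V)$ by elements of $J$ are acyclic. Together with Lemma~\ref{L:special}, this gives
\[
\g_\F=(\h\otimes\cO)\oplus\cN,\qquad\cN\otimes\cL\text{ acyclic for all }\cL\in J.
\]
There are no nonzero maps between the two summands. So the decomposition is $H$-stable, and it is orthogonal for the trace form of a faithful representation of $G$.

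An element of $H$ which is trivial at one point is unipotent everywhere. Its logarithm is a section of $\h\otimes\cO$ with a zero, so it vanishes. Thus evaluation at any point embeds $H$ in $G$. The trace form is nondegenerate on $\h$, so $H$ is reductive. Its maximal torus and roots are read off from the decomposition.

The map $\iota$ is extension of structure group along the closed subgroup scheme $H\times X$ of the automorphism group scheme of $\F$. So it is representable and separated. Every $x\in\h$ is conjugate into $\fb_H$. For $x\in\fb_H$, the twist of $\cN$ is filtered by direct summands of $\cN$ tensored with elements of $J$, so it is acyclic. Hence $\F^x$ is semistable and $\iota$ is \'etale. The image of $\iota$ contains all bundles induced from semistable $M$-bundles of degree $\vlam_P$. So $\iota$ is surjective, as in Step 3 above.

It remains to show that $\iota$ has generic degree one. A regular bundle has the form $\F^x$ with $x\in\fz$. Consider an isomorphism $\F^y\simeq\F^x$. The centralizer of $y$ in $\h$ is $H^0(\g_{\F^y})\simeq H^0(\g_{\F^x})=\fz$, which consists of semisimple elements. So $y$ is semisimple, and we may assume that $y\in\fz$.

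By Theorem~\ref{T:main}, the two resulting $M$-reductions differ by some $w\in W_{M,G}$. Since $w\F_0\simeq\F_0$, this $w$ is realized by an element of $H$ normalizing $Z(M)^\circ$. After composing with that element, our isomorphism respects the $M$-reductions. Then $y=x$, and the isomorphism lies in $\Aut(\F_0)\subset H$, because a central twist does not change automorphisms. So the fibre of $\iota$ is a single point, and $\iota$ is an isomorphism.

The identification of $p$ follows as in Step 4 above. One uses that $B_H=H\cap P$, and that the twists of the part of $\cN$ of $z$-weight $\ge0$ are acyclic.
\end{proof}

\begin{rem}
In characteristic $0$, the bundles on the cuspidal curve with pullback $\cO(\mu)$ form the coadjoint quotient of the parabolic $P(\mu)$. For stable vector bundles, a related link with Frobenius parabolic subalgebras is used in \cite{BH}. The groups $H$ should be compared with the maximal reductive stabilisers of \cite{MY}. Unlike Theorem~\ref{T:main}, Theorem~\ref{T:cusp} is proved here only in characteristic $0$.
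\end{rem}

\subsection{The groups $M$, $L$ and $H$}
The table lists the root systems for simple $G$ and nonzero degree. The diagram of $L$ is obtained from the affine diagram by deleting the orbit of the affine node under $v\mapsto\mu+wv$. The roots of $H$ come from Lemma~\ref{L:roots}. In the first row the degree is $d$, and $e=\gcd(n,d)$, $r=n/e$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|c|c|}
\hline
G\text{ and degree}&M&L\ (\text{node})&H\ (\text{cusp})\\
\hline\hline
A_{n-1}&A_{r-1}^{e}&A_{e-1}^{r}&A_{e-1}\\
B_n&A_1&B_{n-1}&D_{n-1}\\
C_{2n}&A_1^n&A_{2n-1}&D_n\\
C_{2n+1}&A_1^{n+1}&A_{2n}&B_n\\
D_n,\ \text{vector}&A_1^2&D_{n-1}&B_{n-2}\\
D_{2n},\ \text{half-spin}&A_1^n&A_{2n-1}&C_n\\
D_{2n+1},\ \text{order }4&A_1^{n-1}\times A_3&A_{2n-2}&C_{n-1}\\
E_6&A_2^2&D_4&G_2\\
E_7&A_1^3&E_6&F_4\\
\hline
\end{array}
\]

\end{document}
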